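\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A Reinhardt slice]{A Reinhardt slice for SU(2)-equivariant
disc bundles over the complex affine quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iannuzzi proved that the normalized, Stein, $SU(2)$-equivariant disc
bundles in a line bundle over the affine quadric $Q^2$ have a largest
element, and that all the others become Kobayashi hyperbolic once the
zero section is removed. We give a short proof by restricting to one
unipotent orbit, over which the bundle is a Reinhardt domain. The
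argument yields more: each non-maximal punctured bundle admits an explicit
bounded, injective, holomorphic map into some $\C^N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C\times\C^*$ be a Stein Reinhardt domain, with coordinates
$(x,z)$, whose section over $x=0$ is the punctured unit disc $\Delta^*$.
Then $D$ lies in $\C\times\Delta^*$. If it is smaller, a line separating
its logarithmic image from a missing point provides a monomial $xz^k$
which is bounded on $D$. In that case $D$ is hyperbolic for a plain reason:
the map
\[
(x,z)\mapsto(z,\,z^kx)
\]
is bounded and injective on it. This is an elementary instance of Zwonek's
description of hyperbolic, pseudoconvex Reinhardt domains (\cite{Zwo}).

Now let $U=SU(2)$, $U^\C=SL(2,\C)$, and let $K^\C\cong\C^*$ be the diagonal
subgroup of $U^\C$. The holomorphic line bundles over the affine quadric
$Q^2\cong U^\C/K^\C$ are, up to isomorphism, the homogeneous bundles $L^m$,
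$m\in\Z$. In \cite{Ian} Iannuzzi singled out a Stein, $U$-equivariant disc
bundle $\Omega_{max}$ in each $L^m$, and showed that it plays the role of
the product in the above example. We reprove his main result
(\cite{Ian}, Thm.~5.4) in the following stronger form (Thm.~\ref{MAIN}).

\medskip
\noindent
{\it Every normalized, Stein, $U$-equivariant disc bundle
$\Omega\subset L^m$ lies in $\Omega_{max}$. If $\Omega\neq\Omega_{max}$,
then finitely many bounded holomorphic functions separate the points of
the punctured bundle $\Omega^*$. In particular $\Omega^*$ is Kobayashi
hyperbolic.}

\medskip
The proof in \cite{Ian}, the only earlier one known to us, takes the
Reinhardt example as an analogy. It characterizes Stein bundles by
plurisubharmonicity, using theorems of Serre and Matsushima--Morimoto, and
computes in coordinates on a double quotient of $U^\C$. It then treats
$m=0$ and $m\neq0$ separately, the latter on the universal covering,
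and concludes with a hyperbolicity criterion for fibered spaces.

None of these steps is needed here, because the theorem reduces to the
example itself. The part of $\Omega^*$ over a unipotent orbit in $Q^2$ is a
domain $D$ as above, and it meets every $U$-orbit in $\Omega^*$. Moreover
$z$ and $x$ have $U$-equivariant, vector valued counterparts $A$ and $B$
on $L^m$, and the required map is
\[
(A,\ A^{\otimes k}\otimes B).
\]
The one substantial tool is the textbook description of Stein Reinhardt
domains, recalled in Sect.~4.

Two ingredients have precursors in \cite{Ian}. A unipotent curve is used
there, in the Claim within the proof of Thm.~5.4, to show that an auxiliary
function is convex. For $m\neq 0$ the map $A$ is a variant of the
projection $P$ in Lemma~5.6 of that paper. The idea of studying an
invariant domain through an associated Reinhardt domain is also familiar
from other settings (see \cite{BeDa}, \cite{GeIa}).

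\section{Equivariant disc bundles over $Q^2$}

Here we fix the notation. Set
\[
d(\zeta)=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\quad
H=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
a_h=e^{ihH}=\begin{pmatrix}\cosh h&-i\sinh h\\ i\sinh h&\cosh h\end{pmatrix},
\]
for $\zeta\in\C^*$ and $h\in\R$. The line bundle $L^m$ consists of the
classes $[g,z]$, with $g\in U^\C$ and $z\in\C$, subject to
\begin{equation}\label{REL}
[g\,d(\zeta),z]=[g,\zeta^mz].
\end{equation}
The group $U^\C$ acts on it by left multiplication on $g$.

A {\it $U$-equivariant disc bundle} is a $U$-invariant open set
$\Omega\subset L^m$ which meets each fiber in a disc centered at zero, of
finite, positive radius. Removing the zero section gives the
{\it punctured} bundle $\Omega^*$. We call $\Omega$ {\it normalized} if its
fiber over the base point is $\{[e,z]:|z|<1\}$. This can always be
achieved by a fiberwise dilation.

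Mostow's decomposition (\cite{Mos}) states that every element of $U^\C$
has the form $ua_hd(\zeta)$ with $u\in U$. Hence every point of $L^m$ can be
written as $[ua_h,z]$. If $1/\rho(h)$ denotes the radius of the fiber of
$\Omega$ over $a_hK^\C$, then $\Omega$ coincides with
\[
\Omega_\rho:=\{\,[ua_h,z]\ :\ u\in U,\ h\in\R,\ |z|\rho(h)<1\,\},
\]
and normalization means $\rho(0)=1$. By definition, $\Omega_{max}$ is the
set $\Omega_\rho$ with $\rho(h)=(\cosh 2h)^{|m|/2}$.

Since $d(\zeta)H=Hd(\zeta^{-1})$, the rule $[g,z]\mapsto[gH,z]$ defines a
$U$-equivariant biholomorphism $L^m\to L^{-m}$, linear on fibers. As $H$
belongs to $U$ and commutes with $a_h$, it carries each $\Omega_\rho$ onto
the bundle with the same $\rho$. {\it We therefore assume $m\geq0$ in all
proofs.}

\begin{remark}
In \cite{Ian} the bundle $\Omega_\rho$ is written as
$|z||\zeta|^m\rho(h)<1$, where $g=ua_hd(\zeta)^{-1}$. With convention
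\eqref{REL} this is our $\Omega_\rho$ in $L^{-m}$. By the above, the sign
of $m$ does not affect the results.
\end{remark}

\section{A unipotent slice}

We now introduce the slice and the two maps mentioned in Sect.~1. Define
$\sigma:\C^2\to L^m$ by
\[
\sigma(x,z)=[n(x),z],\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
Let $v,w\in\C^2$ be the first and second column of $g\in U^\C$. The columns
of $g\,d(\zeta)$ are $\zeta v$ and $\zeta^{-1}w$. So, by \eqref{REL},
\[
A[g,z]=z\,v^{\otimes m}\in(\C^2)^{\otimes m},\qquad
B[g,z]=v\otimes w\in\C^2\otimes\C^2
\]
are well defined holomorphic maps on $L^m$ (for $m=0$ read $A=z$). Note
that $A$ is linear and injective on each fiber. Tensor products carry their
standard hermitian norms, for which $\|a\otimes b\|=\|a\|\,\|b\|$. In
particular $\|A\|$ and $\|B\|$ are $U$-invariant.

\begin{lemma}\label{MAPS}
{\rm (i)} Every point of $L^m$ has the form $u\cdot\sigma(x,z)$ with
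$u\in U$. At such a point
\[
\|A\|=|z|,\qquad \|B\|=\sqrt{1+|x|^2}.
\]

\noindent
{\rm (ii)} The map $(A,B)$ is injective on $L^m$.

\noindent
{\rm (iii)} One has $\Omega_{max}=\{\|A\|<1\}$.
\end{lemma}

\begin{proof}
(i) By \eqref{REL} any point has a representative $(g,z)$ with $\|v\|=1$.
Choose $u\in U$ with first column $v$. Then $u^{-1}g$ has first column
$(1,0)^t$ and determinant one, so it equals $n(x)$ for some $x$. The norms
are read off from the columns of $n(x)$.

(ii) The nonzero tensor $v\otimes w$ determines $(v,w)$ up to
$(\zeta v,\zeta^{-1}w)$. Thus $B$ determines the fiber, and $A$ determines
the point in it.

(iii) The first column of $a_h$ has squared length $\cosh 2h$. Hence
$\|A[ua_h,z]\|=|z|(\cosh 2h)^{m/2}$.
\end{proof}

Recall that if $f:Y\to Y'$ is holomorphic, with $Y$ a Stein manifold, and
$X\subset Y'$ is a Stein open set, then $f^{-1}(X)$ is Stein. Indeed, the
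graph of $f$ embeds it as a closed submanifold of $Y\times X$.

\begin{lemma}\label{SLICE}
Let $\Omega\subset L^m$ be a normalized, $U$-equivariant disc bundle such
that $\Omega$ or $\Omega^*$ is Stein. Then
\[
D:=\{\,(x,z)\in\C\times\C^*\ :\ \sigma(x,z)\in\Omega\,\}
\]
is a Stein Reinhardt domain whose section over $x=0$ is $\Delta^*$, and
$\Omega^*=U\cdot\sigma(D)$.
\end{lemma}

\begin{proof}
The set $D$ is the preimage of both $\Omega$ and $\Omega^*$ under
$\sigma|_{\C\times\C^*}$, so it is open and Stein. Its section over each
$x\in\C$ is a punctured disc centered at zero, equal to $\Delta^*$ for
$x=0$. Hence $D$ is connected and invariant under rotations of $z$. For
$|\tau|=1$ one has $d(\tau)\in U$ and
\[
d(\tau)\cdot\sigma(x,z)=[n(\tau^2x)d(\tau),z]=\sigma(\tau^2x,\tau^mz),
\]
so $D$ is invariant under rotations of $x$ as well. The last assertion
follows from Lemma~\ref{MAPS}(i) and the $U$-invariance of $\Omega$.
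\end{proof}

\section{Hyperbolicity}

We use the following classical properties of a Stein Reinhardt domain
$D\subset\C\times\C^*$ (see \cite{JaPf}, Sect.~1.11).
\begin{itemize}
\item[(a)] The open set
$\log D:=\{(\log|x|,\log|z|):(x,z)\in D,\ x\neq0\}$ is convex.
\item[(b)] If $D$ meets the axis $x=0$, then $(x,z)\in D$ implies
$(0,z)\in D$.
\end{itemize}
They hold because $D$ is the domain of convergence of a Laurent series,
which in case (b) contains no negative powers of $x$.

\begin{lemma}\label{MONOMIAL}
Let $D\subset\C\times\C^*$ be a Stein Reinhardt domain whose section over
$x=0$ is $\Delta^*$. Then $D\subset\C\times\Delta^*$. If the inclusion is
strict, then $xz^k$ is bounded on $D$ for some integer $k\geq1$.
\end{lemma}

\begin{proof}
The inclusion follows from (b). Suppose that
$(x_0,z_0)\in\C\times\Delta^*$ is not in $D$. Then $x_0\neq0$, and
$(\log|x_0|,\log|z_0|)$ lies outside the open convex set $\log D$. So there
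are real numbers $\alpha,\beta$ such that
\[
|x|^\alpha|z|^\beta<|x_0|^\alpha|z_0|^\beta
\qquad\text{for all }(x,z)\in D\text{ with }x\neq0.
\]
Since $(0,z_0)\in D$, we may take $z=z_0$ and some small $x$ with
$0<|x|<|x_0|$. This gives $\alpha>0$. Hence $|x||z|^{\beta/\alpha}$ is
bounded on $D$. As $|z|<1$, any positive integer $k\geq\beta/\alpha$ will
do.
\end{proof}

The next proposition (cf.\ \cite{Ian}, Prop.~5.3) explains why
$\Omega_{max}$ is exceptional. It is not used in the proof of the theorem.

\begin{prop}\label{MAX}
The bundles $\Omega_{max}$ and $\Omega_{max}^*$ are Stein, and
$\Omega^*_{max}$ is a union of non-constant entire curves. In particular it
is not Kobayashi hyperbolic.
\end{prop}

\begin{proof}
Being a line bundle over a Stein manifold, $L^m$ is Stein. So is
$\Omega_{max}$, which by Lemma~\ref{MAPS}(iii) is the preimage of a ball
under $A$. Removing a closed complex hypersurface from a Stein manifold
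leaves a Stein manifold, so $\Omega^*_{max}$ is Stein too. By
Lemma~\ref{MAPS} it is the union of the curves
$x\mapsto u\cdot\sigma(x,z)$, with $u\in U$ and $z\in\Delta^*$.
\end{proof}

\begin{theorem}\label{MAIN}
Let $m\in\Z$, and let $\Omega\subset L^m$ be a normalized, $U$-equivariant
disc bundle such that $\Omega$ or $\Omega^*$ is Stein.

\smallskip
\noindent
{\rm (i)} One has $\Omega\subset\Omega_{max}$.

\noindent
{\rm (ii)} If $\Omega\neq\Omega_{max}$, then $\Omega^*$ admits a bounded,
injective, holomorphic map into some $\C^N$. In particular $\Omega^*$ is
Carath\'eodory and Kobayashi hyperbolic.
\end{theorem}

\begin{proof}
Assume $m\geq0$ and let $D$ be as in Lemma~\ref{SLICE}, so that
$\Omega^*=U\cdot\sigma(D)$. By Lemma~\ref{MAPS} one has
$\Omega^*_{max}=U\cdot\sigma(\C\times\Delta^*)$. Thus (i) follows from the
inclusion $D\subset\C\times\Delta^*$ of Lemma~\ref{MONOMIAL}.

If $\Omega\neq\Omega_{max}$, this inclusion is strict. Hence $|xz^k|\leq C$
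on $D$, for some integer $k\geq1$ and some constant $C$. Consider the
holomorphic map
\[
\Phi=(A,\ A^{\otimes k}\otimes B).
\]
At a point $u\cdot\sigma(x,z)$ with $(x,z)\in D$, Lemma~\ref{MAPS}(i) gives
\[
0<\|A\|=|z|<1,\qquad
\|A^{\otimes k}\otimes B\|=|z|^k\sqrt{1+|x|^2}\leq1+C.
\]
So $\Phi$ maps $\Omega^*$ into a ball $\mathbb B$. Since $A$ does not
vanish on $\Omega^*$, the value of $\Phi$ determines both $A$ and $B$.
Therefore $\Phi$ is injective on $\Omega^*$, by Lemma~\ref{MAPS}(ii).

Finally, holomorphic maps do not increase the Carath\'eodory or the
Kobayashi pseudodistance (\cite{Kob}, Ch.~3). If $\delta$ denotes either
of them, then for distinct points $p,q\in\Omega^*$ one has
\[
\delta_{\Omega^*}(p,q)\geq\delta_{\mathbb B}(\Phi(p),\Phi(q))>0.\qedhere
\]
\end{proof}

\begin{remark}
In case (ii) the map $\Phi$ is holomorphic and bounded on all of $\Omega$,
and $\Phi^{-1}(0)$ is the zero section. By Liouville's theorem, every
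non-constant entire curve in $\Omega$ lies in the zero section, and such
curves fill it. Hence every automorphism of $\Omega$ preserves the zero
section. For non-maximal bundles this recovers Lemma~5.6 of \cite{Ian},
and covers $m=0$ as well.
\end{remark}

\end{document}
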